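\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\E{\mathrm{e}}\def\I{\mathrm{i}}\def\d{\mathrm{d}}
\def\Y{\mathcal{Y}}\def\F{\mathcal{F}}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}

\begin{document}
\title{Phaseless Signal Recovery in $L^2$\\ with Two Masks and with Three Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks how few structured intensity measurements determine every square integrable signal, with no assumption on its support or its zeros. On the real line, two coded diffraction patterns with explicit positive masks are enough, and one never is. This solves the one-dimensional minimization problem of Jaming and Rathmair, whose construction needs three masks. In $\R^d$, four masks suffice for every $d$, in place of $2d+1$. Finally, for each lattice of density at least $43$ we construct three Schwartz windows whose sampled spectrograms determine every signal in $L^2(\R)$. The known construction needs four.
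\end{abstract}

\section{Introduction}

A detector for light or X-rays records the intensity of a wave and loses its phase. A single diffraction pattern therefore does not identify the object. The usual remedy is to record several patterns, each with a different known mask in the beam \cite{CESV}. Another remedy, used in ptychography and in audio processing, is to move a window across the signal and to sample the resulting spectrogram. In both cases every further mask or window means a further experiment, and one wants to know how many are needed if \emph{all} signals of finite energy are admitted.

For masks, this problem was formulated by Jaming and Rathmair \cite{JR}. They ask for a family of bounded masks, as small as possible, whose diffraction patterns determine every signal in $L^2(\R)$ up to a constant phase. They found three such masks, and $2d+1$ masks for $L^2(\R^d)$. Their pair of masks leaves a reflection ambiguity. Recent work on related questions concerns general unitary measurements \cite{LOPT} and fractional Fourier transforms \cite{FH}. To our knowledge, the numbers of masks in \cite{JR} have not been lowered.

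For spectrograms, Grohs and Liehr \cite{GL} proved that a single window never determines all of $L^2(\R)$ from samples on a lattice, however dense. Grohs, Liehr and Rathmair \cite{GLR} showed that four windows do, on every lattice of density at least four. Two windows are known to be enough for restricted classes of signals \cite{CLSZ}. One window can be enough if the lattice is replaced by a suitable uniformly discrete set \cite{DGLT}.

Our method comes from Pohl, Yang and Boche \cite{PYB}, who studied the sampling of time-limited signals. They use modulations with complex exponentials to reach points of the complex frequency plane. Small blocks of values are recovered up to one phase each, the phases are matched where blocks overlap, and an interpolation theorem returns the signal. We let such a chain of blocks run along a \emph{vertical} line. Its values are then the moments of a measure, and a determinate moment problem takes the place of the interpolation theorem. For spectrograms we apply the block scheme twice, with complex sampling points built into the windows.

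Moduli on two parallel lines have been used before, by Mallat and Waldspurger \cite{MW} in the Hardy space and by Wellershoff \cite{We} for entire functions of finite order. For general entire functions two such lines do not suffice \cite{We}. The compactly supported case of Lemma~\ref{lem:lines} below should be regarded as known from this line of work.

The present work proves three statements.
\begin{enumerate}
\item The smallest number of masks for $L^2(\R)$ is two (Theorem~\ref{thm:two}).
\item For $L^2(\R^d)$, at most $\min(d+1,4)$ masks are needed (Theorem~\ref{thm:four}).
\item Three windows suffice on every lattice of density at least $43$ (Theorem~\ref{thm:three}).
\end{enumerate}
The first statement is optimal. We do not know whether the other two are.

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:vert} treats reconstruction along vertical lines. The masks and windows are defined in Section~\ref{sec:meas}. Recovery from diffraction patterns is proved in Section~\ref{sec:masks}, and recovery from lattice samples in Section~\ref{sec:lattice}. Section~\ref{sec:disc} discusses what remains open.

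\section{Notations and Preliminaries}\label{sec:not}

\paragraph{General notations}
The Fourier transform on $\R^d$ is $\widehat x(\omega)=(\F x)(\omega)=\int x(t)\E^{-\I\omega\cdot t}\,\d t$. We write $x\sim y$ if $y=cx$ with a constant $|c|=1$. For an entire function $F$ we put $F^*(z)=\overline{F(\bar z)}$.

\paragraph{Masks}
A \emph{mask} is a function $p\in L^\infty(\R^d)$. Masks $p_1,\dots,p_M$ \emph{do phase retrieval} if for all $x,y\in L^2(\R^d)$
\[
|\F(p_mx)|=|\F(p_my)|\quad\text{for } m=1,\dots,M\qquad\Longrightarrow\qquad x\sim y .
\]
The smallest $M$ for which such masks exist is denoted by $M(d)$.

\paragraph{Windows and lattices}
The short-time Fourier transform of $x\in L^2(\R)$ with window $g\in L^2(\R)$ is
\[
V_gx(s,\omega)=\int_\R x(t)\,\overline{g(t-s)}\,\E^{-\I\omega t}\,\d t .
\]
The \emph{density} of a lattice $\Lambda\subset\R^2$ is $2\pi$ divided by the area of a fundamental cell. A lattice of density $1/\alpha$ has the form $S(\alpha\Z\times2\pi\Z)$ with $S\in SL_2(\R)$. We use the covariance of $V$ under metaplectic operators \cite[Chap.~9.4]{Gr}: there is a unitary operator $U_S$ which preserves the Schwartz space and satisfies
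\begin{equation}\label{eq:meta}
|V_{U_Sg}(U_Sx)(Sz)|=|V_gx(z)|\qquad\text{for all } z\in\R^2 .
\end{equation}

\section{Sampling and Reconstruction along Vertical Lines}\label{sec:vert}

\paragraph{Signal space}
The masked signals will belong to
\[
\Y:=\{\E^{-\cosh t}f(t)\ :\ f\in L^2(\R)\}.
\]
This space contains every compactly supported function in $L^2(\R)$. For $x\in\Y$ the Fourier transform is entire, and $\widehat x(\omega+\I)=\F(\E^tx)(\omega)$.

\paragraph{Uniqueness on a vertical progression}
The proof of the first lemma is the classical argument for Hardy's determinacy criterion in the Stieltjes moment problem.

\begin{lemma}\label{lem:mom}
Let $x\in\Y$ and $\xi\in\R$. If $\widehat x(\xi+2\I k)=0$ for $k=0,1,2,\dots$, then $x=0$.
\end{lemma}

\begin{proof}
Define
\[
C(s)=\int_\R x(t)\,\E^{-\I\xi t}\cos(s\E^t)\,\d t .
\]
Since $|\cos(s\E^t)|\le\exp(2|\Im s|\cosh t)$, the function $C$ is holomorphic in the strip $|\Im s|<1/2$. For $|s|<1/2$, the partial sums of the cosine series are bounded by $\exp(2|s|\cosh t)$. Termwise integration is therefore allowed and gives
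\begin{equation}\label{eq:series}
C(s)=\sum_{k\ge0}\frac{(-1)^ks^{2k}}{(2k)!}\,\widehat x(\xi+2\I k).
\end{equation}
So $C$ vanishes in the whole strip. On $\R$, the substitution $\rho=\E^t$ shows that $C$ is the cosine transform of the integrable function $x(\log\rho)\rho^{-1-\I\xi}$ on $(0,\infty)$. Hence $x=0$.
\end{proof}

\paragraph{Phase propagation}
Consider the blocks $\{\xi+2\I k,\ \xi+2\I(k+1)\}$, $k\ge0$. Consecutive blocks share one point, as in \cite{PYB}. The next proof shows that two intensities determine the ratio of the two values in each block.

\begin{lemma}\label{lem:lines}
Let $x,y\in\Y$. If $|\widehat x|=|\widehat y|$ on $\R$ and on $\R+\I$, then $x\sim y$.
\end{lemma}

\begin{proof}
Let $F=\widehat x$ and $G=\widehat y$. The entire functions
\[
I_0(z)=F(z)F^*(z),\qquad I_1(z)=F(z+\I)F^*(z-\I)
\]
equal $|F(\omega)|^2$ and $|F(\omega+\I)|^2$ at real points $\omega$. By the identity theorem, $G$ yields the same two functions. Since $I_1(z+\I)=F(z+2\I)F^*(z)$, we have
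\begin{equation}\label{eq:rec}
I_0(z)\,F(z+2\I)=I_1(z+\I)\,F(z),
\end{equation}
and $G$ satisfies the same recursion.

If $I_0\equiv0$, then $x=y=0$. Otherwise $I_0$ has countably many zeros, and we choose $\xi\in\R$ which is not the real part of any of them. Then $c=G(\xi)/F(\xi)$ is well defined and unimodular. By \eqref{eq:rec} and induction, $G-cF$ vanishes at $\xi+2\I k$ for all $k\ge0$. Lemma~\ref{lem:mom} gives $y=cx$.
\end{proof}

The next example shows that the doubly exponential decay in the definition of $\Y$ has the right rate.

\begin{example}\label{ex:sharp}
Let $0<b<1$ and $h(z)=\exp(-A\cosh bz)$ with $A=2/\cos(\pi b/2)$. Then $|h(z)|\le\exp(-2\cosh(b\Re z))$ for $|\Im z|\le\pi/2$. Put
\[
x_\pm(t)=h(t-\I\pi/2)\pm\I\,h(t+\I\pi/2).
\]
Shifting the path of integration gives $\widehat x_\pm(z)=\widehat h(z)\,(\E^{\pi z/2}\pm\I\E^{-\pi z/2})$. These two functions are not proportional, but they have equal moduli on $\R$ and on $\R+\I$. Thus Lemma~\ref{lem:lines} fails if $\E^{-\cosh t}$ is replaced by $\E^{-\cosh bt}$, or by a Gaussian.
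\end{example}

\section{Measurement Methodology}\label{sec:meas}

\subsection{Choice of the masks}

Let $\gamma(t)=\exp(-\cosh t_1-\dots-\cosh t_d)$. On the real line we use
\begin{equation}\label{eq:masks1}
p_1(t)=\E^{-\cosh t},\qquad p_2(t)=\E^{t-\cosh t}.
\end{equation}
For $d\ge2$ we add the polynomial phase $P(t)=t_1t_2+t_1^2t_3+\dots+t_1^{d-1}t_d$ and use
\begin{equation}\label{eq:masksd}
\gamma,\qquad \E^{t_1}\gamma,\qquad \E^{\I P}\gamma,\qquad \E^{t_1+\I P}\gamma .
\end{equation}
All these masks are Schwartz functions.

\subsection{Choice of the windows}\label{sec:win}

Fix a smooth function $w$ on $\R$ which is positive on $(-\pi,\pi)$ and zero elsewhere, and put $\kappa(z)=\int w(\theta)\E^{\I\theta z}\,\d\theta$. The function $\kappa$ and its derivatives decay rapidly, uniformly in horizontal strips. For smooth $1$-periodic functions $u:\R\to\C$ and $\eta:\R\to[0,1]$, the window
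\[
g[u,\eta](t):=\overline{u(t)\,\kappa(-t+\I\eta(t))}
\]
is therefore a Schwartz function.

Let $x\in L^2(\R)$. For almost every $r$, the sequence $\{x(r+j)\}_{j\in\Z}$ belongs to $\ell^2$. Its norm $n(r)$ is square integrable over a period. For these $r$ we define the \emph{fiber}
\begin{equation}\label{eq:fiber}
X_r(z):=\sum_{j\in\Z}x(r+j)\,\kappa(z-r-j)
=\int_{-\pi}^{\pi}w(\theta)\Big(\sum_{j\in\Z}x(r+j)\E^{-\I\theta(r+j)}\Big)\E^{\I\theta z}\,\d\theta .
\end{equation}
It is $1$-periodic in $r$. As a function of $z$ it is the Fourier transform of an $L^2$-function supported in $[-\pi,\pi]$, and
\begin{equation}\label{eq:bound}
|X_r(z)|\le Cn(r)\,\E^{\pi|\Im z|},\qquad \|X_r\|_{L^2(\R)}\le Cn(r).
\end{equation}
Since $w>0$ on $(-\pi,\pi)$, the fiber $X_r$ determines the sequence $\{x(r+j)\}_{j\in\Z}$. Substituting $t=r+j$ in the definition of $V_g$ gives, for $g=g[u,\eta]$ and $l\in\Z$,
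\begin{equation}\label{eq:fold}
V_gx(s,2\pi l)=\int_0^1u(r-s)\,X_r\big(s+\I\eta(r-s)\big)\,\E^{-2\pi\I lr}\,\d r .
\end{equation}

Now choose smooth $1$-periodic functions as follows.
\begin{itemize}
\item $u_1>0$ on $(0,\frac12)$ and $u_1=0$ on $[\frac12,1]$.
\item $u_2(t)=\E^tu_1(t)$ on $[0,1]$.
\item $u_3=1$ on $[-\frac15,\frac15]$ and $u_3(t)=\E^{-2\pi\I t}$ on $[\frac3{10},\frac7{10}]$.
\item $\eta=0$ on $[0,\frac15]$, $\eta=1$ on $[\frac3{10},\frac12]$, and $0\le\eta\le1$ everywhere.
\end{itemize}
Our windows are
\begin{equation}\label{eq:windows}
g_1=g[u_1,\eta],\qquad g_2=g[u_2,\eta],\qquad g_3=g[u_3,0].
\end{equation}

\section{Signal Recovery from Coded Diffraction Patterns}\label{sec:masks}

We start with the lower bound.

\begin{lemma}\label{lem:one}
$M(d)\ge2$ for every $d$.
\end{lemma}

\begin{proof}
Let $p$ be a mask. The case $p=0$ is trivial. Otherwise there are $\varepsilon>0$ and a bounded set $B$ of positive measure on which $|p|\ge\varepsilon$. For small $v\ne0$, the set $A=B\cap(B-v)$ has positive measure. The signals $1_A/p$ and $1_{A+v}/p$ belong to $L^2(\R^d)$ and have the same diffraction pattern. They are not proportional, because a bounded set of positive measure is not invariant under translation by $v$.
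\end{proof}

\begin{theorem}\label{thm:two}
The masks \eqref{eq:masks1} do phase retrieval on $L^2(\R)$. Consequently $M(1)=2$.
\end{theorem}

\begin{proof}
If $x\in L^2(\R)$, then $p_1x\in\Y$. The two measurements are the moduli of $\F(p_1x)$ on $\R$ and on $\R+\I$. By Lemma~\ref{lem:lines} they determine $p_1x$ up to a constant phase, and $p_1$ has no zeros. The lower bound is Lemma~\ref{lem:one}.
\end{proof}

\begin{remark}
The proof is constructive. The recursion \eqref{eq:rec} yields the coefficients in \eqref{eq:series}, and the signal follows by analytic continuation and cosine inversion. Moreover, discrete samples suffice. The Cauchy--Schwarz inequality shows that $I_0$ and $I_1$ have order at most one. The nonzero zeros of a nontrivial function of this order satisfy $\sum|z|^{-2}<\infty$. So both patterns are determined by their values at the points $\sqrt n$, $n=1,2,\dots$.
\end{remark}

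\begin{remark}
In \cite{JR} it was also asked whether three self-adjoint operators $T_m$ exist for which the moduli $|T_mx|$ determine $x$, and such a triple was constructed. Theorem~\ref{thm:two} provides two commuting positive operators, namely the Fourier multipliers with symbols $p_1$ and $p_2$.
\end{remark}

In higher dimensions, each pair of masks in \eqref{eq:masksd} recovers a family of one-dimensional signals, with one unknown phase for each. The polynomial $P$ makes the two families overlap in such a way that all these phases agree.

\begin{theorem}\label{thm:four}
Let $d\ge2$. The four masks \eqref{eq:masksd} do phase retrieval on $L^2(\R^d)$, and so do the $d+1$ masks $\gamma,\E^{t_1}\gamma,\dots,\E^{t_d}\gamma$. Consequently $M(d)\le\min(d+1,4)$.
\end{theorem}

\begin{proof}
Let $x,y$ have the same patterns for the masks \eqref{eq:masksd}. We may assume that $x\neq0$. Write $t=(\tau,t')$ with $t'\in\R^{d-1}$ and put
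\[
X(\tau,\xi)=\int_{\R^{d-1}}(\gamma x)(\tau,t')\,\E^{-\I\xi\cdot t'}\,\d t' .
\]
Define $Y$ in the same way from $y$. For almost every $\tau$ these functions are entire in $\xi$, and for real $\xi$
\[
|X(\tau,\xi)|\le C\,\E^{-\cosh\tau}\,\|x(\tau,\cdot)\|_{L^2}.
\]
Let $\nu(\tau)=(\tau,\tau^2,\dots,\tau^{d-1})$, so that $P(t)=\nu(\tau)\cdot t'$. For each $\xi\in\R^{d-1}$, the functions $\tau\mapsto X(\tau,\xi)$ and $\tau\mapsto X(\tau,\xi-\nu(\tau))$ belong to $\Y$. Their Fourier transforms are $\F(\gamma x)(\cdot,\xi)$ and $\F(\E^{\I P}\gamma x)(\cdot,\xi)$.

By Lemma~\ref{lem:lines}, each of these two functions is proportional to its counterpart for $y$. We apply this to a countable dense set of points $\xi$ and use continuity in $\xi$. Then, for almost every $(\tau,\sigma)$ and all $\xi$,
\begin{align}
Y(\tau,\xi)\,X(\sigma,\xi)&=X(\tau,\xi)\,Y(\sigma,\xi),\label{eq:a}\\
Y(\tau,\xi-\nu(\tau))\,X(\sigma,\xi-\nu(\sigma))&=X(\tau,\xi-\nu(\tau))\,Y(\sigma,\xi-\nu(\sigma)).\label{eq:b}
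\end{align}
The set $T=\{\tau:X(\tau,\cdot)\not\equiv0\}$ has positive measure. By Fubini's theorem we can fix $\sigma\in T$ such that \eqref{eq:a} and \eqref{eq:b} hold for almost every $\tau$. Let $Q=Y(\sigma,\cdot)/X(\sigma,\cdot)$, a meromorphic function on $\C^{d-1}$. Equation \eqref{eq:a} says that
\begin{equation}\label{eq:Q}
Y(\tau,\cdot)=Q\,X(\tau,\cdot)\qquad\text{for almost every }\tau .
\end{equation}
Inserting this into \eqref{eq:b} gives
\[
Q(\xi-\nu(\tau))=Q(\xi-\nu(\sigma))\qquad\text{for almost every }\tau\in T .
\]
After clearing denominators, both sides are analytic in $\tau$. So the identity holds for all $\tau\in\R$, and differentiation yields $\nu'(\tau)\cdot\nabla Q\equiv0$ for every $\tau$. The vectors $\nu'(\tau)=(1,2\tau,\dots,(d-1)\tau^{d-2})$ span $\R^{d-1}$. Hence $Q$ is constant and $y=Qx$. Comparing the first patterns shows that $|Q|=1$.

For the second family, note that \eqref{eq:Q} used only the masks $\gamma$ and $\E^{t_1}\gamma$. It implies that the quotient $\F(\gamma y)/\F(\gamma x)$ does not depend on the first variable. In the same way, the mask $\E^{t_j}\gamma$ shows that it does not depend on the $j$th variable. So the quotient is constant.
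\end{proof}

\section{Signal Recovery from Lattice Samples}\label{sec:lattice}

The recovery has four steps. First, each time shift yields a block, up to a phase, which contains one sample from each of many fibers. Second, the moduli of these samples determine every fiber up to a phase. Third, two fibers which meet in sufficiently many blocks must have the same phase. This leaves at most two groups of fibers, about half a period apart. In the fourth step the window $g_3$ connects them.

\begin{theorem}\label{thm:three}
Let $\Lambda\subset\R^2$ be a lattice of density at least $43$. There are three Schwartz windows $g_1,g_2,g_3$ such that for all $x,y\in L^2(\R)$
\[
|V_{g_m}x|=|V_{g_m}y|\ \text{ on }\Lambda\ \text{ for } m=1,2,3\qquad\Longrightarrow\qquad x\sim y .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:meta} we may assume that $\Lambda=\alpha\Z\times2\pi\Z$ with $\alpha\le1/43$. We take the windows \eqref{eq:windows}. Let $X_r$ and $Y_r$ be the fibers of $x$ and $y$.

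We repeatedly use Lemma~\ref{lem:jensen} in the following form. Let $J$ be an open interval of length at most $1$ and greater than $N\alpha$. Then each interval $J+n$ contains at least $N$ points of $\alpha\Z$. Therefore:
\begin{quote}
$(\ast)$ Let $H$ be entire with $|H(z)|\le C\E^{\sigma|\Im z|}$ and $\sigma<\pi N$. If for each $s\in\alpha\Z\cap(J+\Z)$ the function $H$ has a zero with real part $s$ and imaginary part in $[0,1]$, then $H\equiv0$.
\end{quote}

\emph{Step 1: the blocks.} Fix $s\in\alpha\Z$. Define
\[
Z(t)=u_1(t)\,X_{t+s}\big(s+\I\eta(t)\big)\qquad\text{for } t\in[0,\tfrac12],
\]
and $Z=0$ elsewhere. By \eqref{eq:bound}, $Z\in L^2(\R)$, and \eqref{eq:fold} shows that
\[
|V_{g_1}x(s,2\pi l)|=|\widehat Z(2\pi l)|,\qquad |V_{g_2}x(s,2\pi l)|=|\widehat Z(2\pi l+\I)| .
\]
The autocorrelation of $Z$ is supported in $[-\frac12,\frac12]$, and its Fourier coefficients on this interval are $|\widehat Z(2\pi l)|^2$. So the samples determine $|\widehat Z|$ on $\R$. The same argument for $\E^tZ$ gives $|\widehat Z|$ on $\R+\I$. By Lemma~\ref{lem:lines}, the block of $y$ equals $c_sZ$ with a constant $|c_s|=1$.

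There are only countably many $s$. Hence, for all $r$ outside one periodic null set,
\begin{equation}\label{eq:block}
Y_r\big(s+\I\eta(r-s)\big)=c_s\,X_r\big(s+\I\eta(r-s)\big)
\quad\text{whenever } s\in\alpha\Z,\ \ r-s\in(0,\tfrac12)+\Z .
\end{equation}
From now on we consider only these $r$.

\emph{Step 2: the fibers.} By \eqref{eq:block}, the function $X_rX_r^*-Y_rY_r^*$ vanishes at every $s\in\alpha\Z$ with $r-s\in(0,\frac15)+\Z$. Since $\frac15>3\alpha$, it vanishes identically by $(\ast)$ with $\sigma=2\pi$ and $N=3$. So $|X_r|=|Y_r|$ on $\R$. The same argument applies to
\[
X_r(z+\I)X_r^*(z-\I)-Y_r(z+\I)Y_r^*(z-\I)
\]
and the interval $(\frac3{10},\frac12)$. It gives $|X_r|=|Y_r|$ on $\R+\I$. By \eqref{eq:fiber} and Lemma~\ref{lem:lines},
\[
Y_r=c(r)X_r\quad\text{with } |c(r)|=1,\qquad\text{and so}\qquad y(r+j)=c(r)\,x(r+j)\quad\text{for all } j\in\Z .
\]
The number $c(r)$ is unique on the measurable set $\Omega=\{r\in\R/\Z:X_r\not\equiv0\}$. Outside $\Omega$, both signals vanish.

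\emph{Step 3: overlapping blocks.} Let $r,r'\in\Omega$ have distance $\delta<\frac12-3\alpha$ in $\R/\Z$. The points $s$ for which both $r-s$ and $r'-s$ lie in $(0,\frac12)+\Z$ contain a set $J+\Z$, where $J$ is an open interval of length $\frac12-\delta>3\alpha$. The product $X_rX_{r'}$ is not identically zero. By $(\ast)$ with $\sigma=2\pi$ and $N=3$, there is an $s\in\alpha\Z\cap(J+\Z)$ for which this product has no zero on the segment $s+\I[0,1]$. For this $s$, \eqref{eq:block} gives $c(r)=c_s=c(r')$.

If $c$ is constant on $\Omega$, the proof is complete. Otherwise take $r_1,r_2\in\Omega$ with $c(r_1)\ne c(r_2)$. By what we have just shown, $r_2$ lies within $3\alpha$ of $r_1+\frac12$. For any $r\in\Omega$, the value $c(r)$ differs from $c(r_1)$ or from $c(r_2)$. So $r$ lies within $3\alpha$ of $r_1+\frac12$ or of $r_2+\frac12$. Choosing real representatives, we obtain $\Omega=\Omega_1\cup\Omega_2$ with
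\[
\Omega_1\subset[r_1-6\alpha,\ r_1+6\alpha],\qquad
\Omega_2\subset[r_1+\tfrac12-3\alpha,\ r_1+\tfrac12+3\alpha].
\]
Since $12\alpha<\frac12-3\alpha$, the function $c$ has a constant value $c_j$ on $\Omega_j$, and $c_1\neq c_2$. Let $x_j$ be the restriction of $x$ to $\Omega_j+\Z$. Then
\[
x=x_1+x_2,\qquad y=c_1x_1+c_2x_2 .
\]
It remains to show that $x_1=0$ or $x_2=0$.

\emph{Step 4: the third window.} Define the entire functions
\[
\Phi_j(z,\zeta)=\int_{\Omega_j}X_r(z)\,\E^{-2\pi\I\zeta r}\,\d r,\qquad j=1,2 .
\]
Let $s\in\alpha\Z$ satisfy $r_1-s\in(-\frac15+6\alpha,\ \frac15-6\alpha)+\Z$. Then $u_3(r-s)$ equals $1$ on $\Omega_1$ and $\E^{-2\pi\I(r-s)}$ on $\Omega_2$. By \eqref{eq:fold},
\[
V_{g_3}x_1(s,2\pi l)=\Phi_1(s,l),\qquad V_{g_3}x_2(s,2\pi l)=\E^{2\pi\I s}\,\Phi_2(s,l+1).
\]
Fix $l\in\Z$ and put
\[
W(z)=(1-\bar c_1c_2)\,\E^{2\pi\I z}\,\overline{\Phi_1(\bar z,l)}\,\Phi_2(z,l+1).
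\]
For the above points $s$ we have
\[
0=|V_{g_3}x(s,2\pi l)|^2-|V_{g_3}y(s,2\pi l)|^2=2\Re W(s).
\]
The interval of admissible $s$ has length $\frac25-12\alpha$, which exceeds $5\alpha$ because $\alpha<2/85$. Thus $(\ast)$ with $\sigma=4\pi$ and $N=5$ gives $W+W^*\equiv0$.

By \eqref{eq:fiber} and \eqref{eq:bound}, the functions $\Phi_j(\cdot,l)$ belong to $L^2(\R)$ and have spectrum in $[-\pi,\pi]$. So $W\in L^1(\R)$ has spectrum in $[0,4\pi]$, while $W^*$ has spectrum in $[-4\pi,0]$. Hence the continuous function $\widehat W$ vanishes outside the origin, and $W\equiv0$. As $\bar c_1c_2\ne1$, we conclude:
\begin{equation}\label{eq:alt}
\text{for every } l\in\Z,\qquad \Phi_1(\cdot,l)\equiv0\quad\text{or}\quad\Phi_2(\cdot,l+1)\equiv0 .
\end{equation}

Suppose that $x_1\neq0$ and $x_2\neq0$. Then there are real points $z_1,z_2$ with $\Phi_j(z_j,\cdot)\not\equiv0$. Indeed, otherwise $X_r(z)=0$ for all rational $z$ and almost all $r\in\Omega_j$, which forces $x_j=0$. The function
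\[
H(\zeta)=\E^{2\pi\I(2r_1+1/2)\zeta}\,\Phi_1(z_1,\zeta)\,\Phi_2(z_2,\zeta+1)
\]
is not identically zero. The location of $\Omega_1$ and $\Omega_2$ gives $|H(\zeta)|\le C\E^{18\pi\alpha|\Im\zeta|}$, and $H$ vanishes on $\Z$ by \eqref{eq:alt}. Since $18\alpha<1$, this contradicts Lemma~\ref{lem:jensen} with $N=1$.
\end{proof}

\begin{remark}\label{rem:twowin}
Steps 1--3 use only $g_1$ and $g_2$. On $\alpha\Z\times2\pi\Z$, these two windows therefore determine every signal which is not supported in a set of the form $\frac12\Z+[a-6\alpha,a+6\alpha]$.
\end{remark}

\section{Discussion and Outlook}\label{sec:disc}

On the real line, the minimal number of coded diffraction patterns is two. The masks differ by one real exponential, and Example~\ref{ex:sharp} shows that this pair needs the doubly exponential decay.

For $d\ge2$ the number of masks is bounded independently of the dimension, but its exact value remains open. We only know that $2\le M(2)\le3$ and $2\le M(d)\le4$. Two masks whose quotient is an exponential $\E^{a\cdot t}$ with $a\in\R^d$ cannot work when $d\geq2$. They do not detect a translation of the masked signal orthogonal to $a$.

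By Theorem~\ref{thm:three} and \cite{GL}, the minimal number of windows on a dense lattice is two or three. We have not decided between these values. The exceptional signals in Remark~\ref{rem:twowin} do occur for our pair $g_1,g_2$, because its blocks are only half a period long. Longer blocks would cause aliasing in Step~1. The density $43$ is not optimized, and the four windows of \cite{GLR} need fewer samples in total. All results here concern uniqueness, and no uniform stability is claimed.

\appendix
\section*{Appendix: An auxiliary lemma}
\renewcommand{\thesection}{A}\setcounter{theorem}{0}

\begin{lemma}\label{lem:jensen}
Let $H$ be entire with $|H(z)|\le C\E^{\sigma|\Im z|}$. Suppose that for some $a\in\R$ and every $n\in\Z$, the function $H$ has at least $N$ distinct zeros with $a+n\le\Re z<a+n+1$ and $|\Im z|\le1$. If $\sigma<\pi N$, then $H\equiv0$.
\end{lemma}

\begin{proof}
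Assume that $H\not\equiv0$, and let $m(\rho)$ be the number of its zeros in $|z|\le\rho$. By hypothesis, $m(\rho)\ge2N\rho-O(1)$. Jensen's formula gives, as $R\to\infty$,
\[
2NR-O(\log R)\le\int_1^R\frac{m(\rho)}{\rho}\,\d\rho
\le\frac1{2\pi}\int_0^{2\pi}\sigma R\,|\sin\theta|\,\d\theta+O(1)=\frac{2\sigma}{\pi}R+O(1).
\]
This contradicts $\sigma<\pi N$.
\end{proof}

\end{document}
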